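\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\sgn}{sgn}

\title{Norms, supermatrices and polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that an algebra over any field which satisfies a polynomial identity of degree $d$ is a homomorphic image of an algebra of $n\times n$ matrices with supercommutative entries, where $n$ depends only on $d$. In characteristic $p$ one can use commutative entries and size $pn$, and linear growth in $p$ is optimal. For arbitrary rings we prove a converse to the Amitsur--Levitzki theorem. No finite generation is assumed. The proofs use Cayley--Hamilton algebras defined by norms.
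\end{abstract}
\tableofcontents

\section*{Foreword}
Matrices over a commutative ring satisfy polynomial identities, such as the standard identity of Amitsur and Levitzki. These pass to every {\em subquotient}, that is, to every homomorphic image of a subalgebra. One of the oldest questions of the theory is whether all algebras with polynomial identities arise from matrices.

An embedding is too much to ask, even for finitely generated algebras \cite{Sm} or finite rings \cite{Ber}. Commutative entries are also too much to ask, since the Grassmann algebra over $\Q$ satisfies $[[x,y],z]=0$ but no standard identity. Over a field these two concessions are enough, and the size of the matrices can be chosen independently of the field.

\begin{maintheorem}\label{A}
For every $d$ there is an integer $n=n(d)$ with the following property. If $F$ is any field and $R$ is an $F$--algebra satisfying a nonzero polynomial identity of degree $d$, then $R$ is a subquotient of $M_n(C)$ for some supercommutative $F$--algebra $C$.
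\end{maintheorem}

\begin{maintheorem}\label{B}
If moreover $F$ has characteristic $p>0$, then $R$ is a subquotient of $M_{pn(d)}(C)$ for some commutative $F$--algebra $C$. The size $(6pd^6)^8$ also suffices. For $d\geq3$ no size smaller than $p/2$ suffices for all $R$.
\end{maintheorem}

Thus in characteristic $p$ the algebra $R$ is a quotient of an algebra of generic matrices, and it satisfies the standard identity of degree $2pn(d)$. For rings, the Grassmann algebra is the only obstruction to commutative entries.

\begin{maintheorem}\label{C}
For a ring $R$ the following are equivalent.
\begin{enumerate}
\item $R$ satisfies a standard identity.
\item $R$ satisfies a multilinear identity with some coefficient equal to $1$, and a multilinear identity which fails in the Grassmann algebra over $\Q$.
\item $R$ satisfies a Capelli identity $c_{m+1}$.
\item $R$ is a subquotient of $M_n(C)$ for some $n$ and some commutative ring $C$.
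\item $R$ is a subquotient of a Cayley--Hamilton algebra.
\end{enumerate}
In passing from 3 to 4 one can take $n=m^4$.
\end{maintheorem}

For finitely generated algebras over a field, being a subquotient of matrices follows from the nilpotency of the radical (Razmyslov, Kemer, Braun; see \cite{KR}) and a theorem of Lewin \cite{Le}. In characteristic $0$, Theorem \ref{A} and the analogue of Theorem \ref{C} for algebras belong to Kemer's theory \cite{K91}.

In characteristic $p$, Kemer \cite{K95} proved that every PI algebra satisfies a Capelli identity and all the multilinear identities of matrices of some size. The least such size, the {\em matrix type}, is studied in \cite{K02} and \cite{S13}. Identities which are not multilinear were treated, by means of algebras with forms, by Kemer \cite{K98} and Samoilov \cite{S08}. The mere existence of some size in Theorem \ref{B}, for a given algebra over an infinite field, is within reach of their methods, and we claim no priority for it. Our contributions are the independence of the characteristic in Theorem \ref{A}, the optimal order in $p$ in Theorem \ref{B}, and Theorem \ref{C} with its polynomial bound.

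Theorem \ref{A} does not follow by compactness from the case of characteristic $0$. That argument transfers one identity at a time, to primes which are large with respect to that identity. Here one bound on $p$ must serve in all degrees. In degrees above $p$ the group algebras of the symmetric groups are not semisimple and identities cannot be recovered from their linearizations. Moreover $T$--ideals need not be finitely generated \cite{Be}.

Our starting point is the characteristic free theory of Cayley--Hamilton algebras in Procesi's paper \cite{P}, where it is shown that a norm of degree $l$ satisfying the Cayley--Hamilton identity forces all identities of $l\times l$ matrices. We do not treat the embedding problem posed there. We show instead that every PI algebra over a field is controlled by such norms. In the presence of a Capelli identity the norm comes from the operators of Razmyslov and Zubrilin. In general we first split each variable into an even and an odd part, with the help of a fixed number of auxiliary variables. This splitting, the main new step, is governed by finitely many relations in one symmetric group, so it can be reduced modulo all large primes.

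Section 1 collects known results. Section 2 treats Capelli identities and Section 3 the splitting. The three theorems are deduced in Section 4.

\section{Identities and representations}
\subsection{Identities of matrices}
We write $\Lambda$ for either $\mathbb Z$ or a field. Algebras are associative $\Lambda$--algebras with $1$, and $\cF=\Lambda\langle X\rangle$ is the free algebra on a countably infinite set. For $T\subset\cF$, let $T(R)$ be the ideal generated by the values of $T$ in $R$. The Capelli polynomial is
$$c_m=\sum_{\sigma\in S_m}\sgn(\sigma)\,y_0x_{\sigma(1)}y_1\cdots x_{\sigma(m)}y_m .$$
Setting all $y_i=1$ gives the standard polynomial $St_m$.

A superalgebra $C=C_{\bar0}\oplus C_{\bar1}$ is {\em supercommutative} if $C_{\bar0}$ is central and $c^2=0$ for all $c\in C_{\bar1}$. We denote by $E$ the Grassmann algebra on countably many generators $\theta_i$.

\begin{definition}
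Let $\cM_n\subset\cF$ be the ideal of polynomials which vanish on $M_n(C)$ for every commutative $C$. Let $\cE_n$ be the ideal of those which vanish on $M_n(C)$ for every supercommutative $C$.
\end{definition}

Both sequences decrease with $n$. We have $\cE_n\subset\cM_n$, and $St_{2n},c_{n^2+1}\in\cM_n$.

The algebra $\cF/\cM_n$ is the algebra of generic matrices. Similarly $\cF/\cE_n$ is generated by matrices each of whose entries is the sum of a free even and a free odd variable. The same holds for a set of variables of any cardinality. Hence $\cM_n(R)=0$, respectively $\cE_n(R)=0$, if and only if $R$ is a subquotient of $M_n(C)$ with $C$ commutative, respectively supercommutative.

\subsection{Cayley--Hamilton algebras}
An {\em $l$--Cayley--Hamilton algebra} is an algebra over a commutative ring $Z$, with a multiplicative polynomial law $N$ of degree $l$ taking values in $Z$, such that after any base change each element $x$ is a root of $N(t-x)$; see \cite{Ch}, \cite{P}.

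Let $\Gamma_l=(\cF^{\otimes l})^{S_l}$. We view $\cF\otimes\Gamma_l$ inside $\cF^{\otimes(l+1)}$, with places numbered $0,\ldots,l$, and write $x^{(i)}$ for $x$ in place $i$. For $x\in\cF[t_1,t_2,\ldots]$, with central variables $t_i$, put
$$\chi(x)=\prod_{i=1}^l\bigl(x^{(0)}-x^{(i)}\bigr)=\sum_{j=0}^l(-1)^j\tau_j(x)\,(x^{(0)})^{l-j}.$$
Here $\tau_j(x)$ is the $j$--th elementary symmetric function of $x^{(1)},\ldots,x^{(l)}$. The coefficients of $\chi(x)$, as a polynomial in the $t_i$, lie in $\cF\otimes\Gamma_l$.

\begin{theorem}\label{DZ}
If $f\in\cM_l$, then $f\otimes1$ lies in the ideal of $\cF\otimes\Gamma_l$ generated by the commutators of $\Gamma_l$ and by the coefficients of all the $\chi(x)$. In particular every $l$--Cayley--Hamilton algebra satisfies $\cM_l$.
\end{theorem}

This is contained in the presentation of the free Cayley--Hamilton algebra, \cite[Theorem 2.22 and Corollary 2.25]{P}. It is proved in \cite[Theorems 18.17 and 20.24]{DP} and rests on the work of Donkin \cite{Do} and Zubkov \cite{Zk}.

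\subsection{Products of ideals}
The next lemma comes from Lewin's triangular representation \cite{Le}. We give the proof since we also need it over $\mathbb Z$ and for $\cE_n$.

\begin{lemma}\label{lewin}
We have $\cM_{i+j}\subset\cM_i\cM_j$ and $\cE_{i+j}\subset\cE_i\cE_j$.
\end{lemma}
\begin{proof}
Let $(I,J)$ be $(\cM_i,\cM_j)$ or $(\cE_i,\cE_j)$. The algebras $\cF/I$ and $\cF/J$ are torsion free, hence flat over $\Lambda$. Let $L$ be the span of $X$. Let $\partial$ send a monomial to the sum of the tensors $v\otimes x\otimes v'$ over its factorizations $vxv'$ with $x\in X$. We have a commutative diagram of left $\cF$--modules with exact rows
$$\begin{CD}
0@>>>J@>>>\cF@>>>\cF/J@>>>0\\
@.@VV{\partial}V@VV{f\mapsto f\otimes1}V@|\\
0@>>>\cF\otimes L\otimes\cF/J@>>>\cF\otimes\cF/J@>>>\cF/J@>>>0
\end{CD}$$
where $v\otimes x\otimes v'$ maps to $vx\otimes v'-v\otimes xv'$. The middle terms are flat. Computing $\mathrm{Tor}_1^{\cF}(\cF/I,\cF/J)$ from the two rows, we see that $\partial$ embeds $(I\cap J)/IJ$ in $\cF/I\otimes L\otimes\cF/J$.

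Now let $f$ lie in $\cM_{i+j}$, respectively $\cE_{i+j}$, and evaluate it at
$$x\mapsto\begin{pmatrix}\xi_x&\zeta_x\\0&\eta_x\end{pmatrix}.$$
Here $\xi_x,\eta_x$ are the generic matrices realizing $\cF/I$ and $\cF/J$, in disjoint sets of variables, and the entries of the $\zeta_x$ are further central variables. The diagonal blocks give $f\in I\cap J$. If $\partial f=\sum v\otimes x\otimes v'$, the corner gives $\sum v(\xi)\zeta_xv'(\eta)=0$. Taking the coefficients of the entries of the $\zeta_x$, and using flatness, we get $\partial f=0$ in $\cF/I\otimes L\otimes\cF/J$. So $f\in IJ$.
\end{proof}

\subsection{Tensor powers of a superspace}\label{super}
Let $S^\lambda$ be the Specht module of a partition $\lambda$, and let $\lambda'$ be the conjugate partition. We embed $S_k$ in $S_r$ for $k\leq r$. By the branching rule, the simple component of $\Q S_k$ indexed by $\mu$ generates in $\Q S_r$ the sum of the components indexed by the $\lambda\supset\mu$.

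Let $e_{a,b}$ be the central idempotent of the rectangle with $a+1$ rows and $b+1$ columns. The {\em hook} $H(a,b)$ is the set of partitions which do not contain this rectangle.

Let $V=V_{\bar0}\oplus V_{\bar1}$ be a superspace over $\Q$ with a basis of $a$ even and $b$ odd vectors, and let $\g=\mathfrak{gl}(V)$. The group $S_r$ acts on $V^{\otimes r}$ with the rule of signs. We use the following results of Berele and Regev \cite{BR}; see also Sergeev \cite{Se}.
\begin{enumerate}
\item[(i)] $V^{\otimes r}=\bigoplus V_\lambda\otimes S^\lambda$, summed over the $\lambda\vdash r$ in $H(a,b)$, where the $V_\lambda$ are nonzero irreducible $\g$--modules. Every $\g$--endomorphism of $V^{\otimes r}$ comes from $\Q S_r$. For $r\geq(a+1)(b+1)$ the kernel of the action is therefore generated by $e_{a,b}$.
\item[(ii)] If $a>0$, then $V_\lambda$ has a weight in which the last even basis vector occurs $\lambda_a$ times. If $b>0$, it has a weight in which the last odd basis vector occurs $\lambda'_b$ times.
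\item[(iii)] For the rectangle with $a$ rows and $b$ columns, the character of $V_\lambda$ is $\prod_{i\leq a,\,j\leq b}(x_i+y_j)$.
\end{enumerate}

\section{Norms and Capelli identities}
\subsection{Multilinear maps}
For an algebra $B$ put $W_r(B)=B^{\otimes r}\rtimes S_r$, so that $\sigma x^{(i)}\sigma^{-1}=x^{(\sigma(i))}$. For a set $J$ of places put $A_J=\sum_{\sigma\in S_J}\sgn(\sigma)\sigma$, and let $A_m$ be the antisymmetrizer of $S_m$. For $u\in\Lambda S_k$ and $v\in\Lambda S_h$, we write $u\otimes v\in\Lambda S_{k+h}$ for their product on disjoint places.

Given an algebra $R$, let $\mathcal L_r$ be the span of the maps
$$R^{\otimes r}\to R,\qquad x_1\otimes\cdots\otimes x_r\mapsto y_0x_{\sigma(1)}y_1\cdots x_{\sigma(r)}y_r\qquad(y_i\in R,\ \sigma\in S_r).$$
The algebra $W_r(R)$ acts on $R^{\otimes r}$ by left multiplications and permutations. By composition it acts on $\mathcal L_r$ on the right.

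\begin{definition}
For $u\in\Lambda S_k$, let $I(u)$ be the span of all values of the maps $\phi u$ with $\phi\in\mathcal L_k$.
\end{definition}

This is an ideal of $R$. It does not change when $u$ is viewed in a larger symmetric group: the extra variables can be treated as constants or set equal to $1$. The algebra $R$ satisfies $c_m$ if and only if $I(A_m)=0$.

\begin{lemma}\label{formal}
\begin{enumerate}
\item $I(u)I(v)\subset I(u\otimes v)$.
\item If $u$ lies in the ideal of $\Lambda S_r$ generated by $u_1,\ldots,u_t$, then $I(u)\subset\sum I(u_i)$.
\item Let $u,u_1,\ldots,u_t\in\Lambda S_r$, where $u$ does not involve one of the places, numbered $0$. If $c\in R$ and $c^{(0)}u$ lies in the ideal of $W_r(R)$ generated by the $u_i$, then $cI(u)\subset\sum I(u_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, multiply two maps in disjoint variables. For $w,w'\in W_r(R)$ and $\psi\in\mathcal L_r$, the values of $\psi wu_iw'$ lie in $I(u_i)$, since $\psi w\in\mathcal L_r$. This gives 2. For 3, apply the same remark to $\psi=x_0\,\phi(x_1,\ldots,x_{r-1})$ and set $x_0=1$.
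\end{proof}

\subsection{The norm}
Fix $l\geq1$ and use the places $0,1,\ldots,2l$. Put $P=\{1,\ldots,l\}$ and $Q=\{l+1,\ldots,2l\}$.

\begin{proposition}\label{norm}
Let $B$ be any algebra. Let $\mathcal J$ be the ideal of $W_{2l+1}(B)$ generated by the products $A_JA_K$ with $J,K$ disjoint, $|J|+|K|=2l$ and $|J|>l$. Then $c^{(0)}A_PA_Q\in\mathcal J$ for every $c\in\cM_l(B)$.
\end{proposition}

The three computations in the proof are versions of those of Razmyslov \cite{Ra} and Zubrilin \cite{Zb}; see \cite{KR}. We keep track of the second set $K$ in order to obtain a polynomial bound.

\begin{proof}
Put $\alpha=A_PA_Q$. Congruences are modulo $\mathcal J$. The $c$ with $c^{(0)}\alpha\equiv0$ form an ideal, so by functoriality we may assume $B=\cF$ and $c\in\cM_l$.

1)\quad Let $\omega=\prod_{i=1}^l(i,\,l+i)$. We claim that $\omega\alpha\equiv\alpha$. For $K\subset P$ let $\beta_K=\sum\sgn(\sigma)\sigma$, summed over the permutations of $P\cup Q$ with $K\subset\sigma(P)$. Put $J=(P\cup Q)\setminus K$. This set of permutations is stable under left multiplication by $S_J\times S_K$, so $\beta_K$ is a multiple of $A_JA_K$. Hence $\beta_K\equiv0$ for $K\neq P$, while $\beta_P=\alpha$. By inclusion and exclusion,
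$$(-1)^l\alpha\equiv\sum_{K\subset P}(-1)^{|K|}\beta_K=\sum_{\sigma(P)=Q}\sgn(\sigma)\sigma=(-1)^l\omega\alpha .$$

2)\quad For $\gamma\in\Gamma_l$ let $\gamma_P,\gamma_Q$ be its copies on the places $P$ and $Q$. They commute with $\alpha$, and
$$\gamma_P\alpha\equiv\gamma_P\omega\alpha=\omega\alpha\gamma_Q\equiv\gamma_Q\alpha .$$
So for $\gamma,\delta\in\Gamma_l$ we have
$$\gamma_P\delta_P\alpha\equiv\gamma_P\delta_Q\alpha=\delta_Q\alpha\gamma_P\equiv\delta_P\alpha\gamma_P=\delta_P\gamma_P\alpha .$$

3)\quad We have $A_{P\cup\{0\}}=\bigl(1-\sum_{i\in P}(0,i)\bigr)A_P$. For $x\in\cF[t_1,t_2,\ldots]$ it follows that
$$\sum_{j=0}^l(-1)^j\tau_j(x)\,A_{P\cup\{0\}}\,(x^{(0)})^{l-j}=\chi(x)A_P .$$
Indeed the transposition $(0,i)$ contributes a multiple of $\prod_{h\in P}(x^{(i)}-x^{(h)})=0$. Multiply by $A_Q$, which commutes with all the factors. The element $A_{P\cup\{0\}}A_Q$ is a multiple of $A_{P\cup\{0\}}A_{Q\setminus\{2l\}}\in\mathcal J$. Hence every coefficient of $\chi(x)\alpha$ lies in $\mathcal J$.

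Finally, $\alpha$ commutes with $\cF\otimes\Gamma_l$, placed on $\{0\}\cup P$. So the $y\in\cF\otimes\Gamma_l$ with $y\alpha\equiv0$ form a two sided ideal. By 2) and 3) it contains the generators listed in Theorem \ref{DZ}, and therefore $c\otimes1$.
\end{proof}

\begin{theorem}\label{capelli}
If $R$ satisfies $c_{m+1}$, with $m\geq1$, then $\cM_m(R)^{m^3}=0$ and $\cM_{m^4}(R)=0$.
\end{theorem}
\begin{proof}
Let $k=\binom{m+1}2+1$. For $\lambda\vdash k$ put
$$A_\lambda=A_{\lambda_1}\otimes A_{\lambda_2}\otimes\cdots,\qquad q(\lambda)=\sum_i\binom{\lambda_i}2,$$
and let $I_t$ be the sum of the $I(A_\lambda)$ with $q(\lambda)\geq t$. Then $I_0=R$. If $\lambda_1>m$ we have $I(A_\lambda)=0$. If $\lambda_1\leq m$ we have $q(\lambda)\leq k(m-1)/2<m^3$. Hence $I_{m^3}=0$.

Suppose $\lambda_1\leq m$. By the choice of $k$, two parts of $\lambda$ have the same value $l$, with $1\leq l\leq m$. Let $c\in\cM_m(R)\subset\cM_l(R)$. Apply Proposition \ref{norm} to these two parts and a new place $0$, and multiply by the remaining antisymmetrizers. We find that $c^{(0)}A_\lambda$ lies in the ideal generated by the $A_\mu$, where $\mu$ is obtained by replacing $(l,l)$ with $(l+j,l-j)$ for some $1\leq j\leq l$.

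Since $q(\mu)=q(\lambda)+j^2$, Lemma \ref{formal} gives $\cM_m(R)I_t\subset I_{t+1}$. This proves the first assertion. The second follows from Lemma \ref{lewin}.
\end{proof}

\section{Norms and hooks}
The aim of this section is an analogue of Theorem \ref{capelli} in which a rectangle replaces the column.

\begin{theorem}\label{hook}
For all $a,b\geq0$ with $a+b\geq1$ there are integers $h(a,b)$ and $p(a,b)$ such that
$$\cE_{a+b}(R)^{h(a,b)}\subset I(e_{a,b})$$
for every algebra $R$ over a field of characteristic $0$ or greater than $p(a,b)$.
\end{theorem}

We fix $a,b$ and keep the notation of \S\ref{super}. Put $e=e_{a,b}$, $l=a+b$, $r=2l+1$ and $k=2ab$. We use $k$ {\em auxiliary} places followed by the places $0,1,\ldots,2l$, and write $s_i=(i,i+1)$ for $0\leq i<2l$. Note that $k+r\geq(a+1)(b+1)$.

\subsection{Separating even from odd}
When $ab>0$ the projection $\rho$ of $V$ onto $V_{\bar1}$ along $V_{\bar0}$ does not commute with $\g$, so it is not given by permutations. The auxiliary places remove this obstacle.

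\begin{proposition}\label{split}
There are an idempotent $\epsilon\in\Q S_k$ and an element $\pi\in\epsilon\,\Q S_{k+1}\,\epsilon$ with the following properties. Let $\pi_i$ be the copy of $\pi$ on the auxiliary places and the place $i$, and put $s_i'=s_i(\epsilon-2\pi_i\pi_{i+1})$. Then, in the algebra $\epsilon\bigl(\Q S_{k+r}/(e)\bigr)\epsilon$:
\begin{enumerate}
\item The $\pi_i$ are commuting idempotents.
\item The $s_i'$ satisfy the Coxeter relations, so they define a representation $\sigma\mapsto\sigma'$ of $S_r$. In this representation $A'_{\{0,\ldots,l\}}=0$.
\item $A_P'A_Q'$ is the class of an element $u=\epsilon u\epsilon$ which does not involve the place $0$ and acts nontrivially on $V^{\otimes(k+2l)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\g=\g_{-1}\oplus\g_0\oplus\g_1$, with $\g_1=\hom(V_{\bar1},V_{\bar0})$ and $\g_{-1}=\hom(V_{\bar0},V_{\bar1})$. Let $y\in\Q S_{ab}$ be a primitive idempotent for the rectangle with $a$ rows and $b$ columns, and put $K=yV^{\otimes ab}$. If $ab=0$ this means $y=1$ and $K=\Q$.

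By (i) and (iii), $K$ is irreducible of dimension $2^{ab}$. Its tensors with only even factors form a line $\Q v_+$, and those with only odd factors form a line $\Q v_-$. Both lines are stable under $\g_0$, and $\g_1v_+=\g_{-1}v_-=0$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, $v_-$ generates $K$ under $\g_1$.

Put $\epsilon=y\otimes y$, so that $\epsilon V^{\otimes k}$ is $U=K\otimes K$, and put $w=v_+\otimes v_-$. Recall that if a homogeneous vector $v$ generates a $\g$--module $Y$, then $v\otimes Y'$ generates $Y\otimes Y'$ for every $\g$--module $Y'$. Under $\g_1$ the vector $w$ generates $v_+\otimes K$. Hence $w$ generates $U$, and $w\otimes V^{\otimes j}$ generates $U\otimes V^{\otimes j}$ for every $j$. Induction from $\g_0$ to $\g$ multiplies dimensions by $2^{2ab}=\dim U$. So the natural surjection
\begin{equation}\label{ind}
\mathrm{Ind}_{\g_0}^{\g}\bigl(w\otimes V^{\otimes j}\bigr)\longrightarrow U\otimes V^{\otimes j}
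\end{equation}
is an isomorphism.

The map $\rho$ commutes with $\g_0$. By \eqref{ind} there is a $\g$--endomorphism of $U\otimes V$ which sends $w\otimes v$ to $w\otimes\rho(v)$. Extend it by zero on the kernel of $\epsilon$. By (i) it is given by an element $\pi\in\epsilon\,\Q S_{k+1}\,\epsilon$.

On $w\otimes V^{\otimes r}$ the element $\pi_i$ acts as $\rho$ in place $i$. The factor $\epsilon-2\pi_i\pi_{i+1}$ cancels the rule of signs, so $s_i'$ acts there as the ordinary transposition of two factors. Since $\dim V=l$, the relations in 1 and 2 hold on $w\otimes V^{\otimes r}$. This subspace generates $\epsilon V^{\otimes(k+r)}$ under $\g$. By (i) the relations therefore hold modulo $(e)$.

For 3, write $A_P'A_Q'$ as a polynomial $u$ in $\epsilon$ and the $s_i'$ with $i\geq1$. It acts on $w\otimes V^{\otimes2l}$ as the product of two ordinary antisymmetrizers of size $l$, which is not zero.
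\end{proof}

\begin{lemma}\label{lower}
Let $s=k+r$ and $z=e_{a-1,b}^{\otimes s}\otimes e_{a,b-1}^{\otimes s}\in\Q S_N$, where factors with a negative index are omitted. Then $z$ lies in the ideal generated by $u$ and $e$.
\end{lemma}
\begin{proof}
By Proposition \ref{split}, $u$ has a nonzero component indexed by some $\mu\in H(a,b)$ with $|\mu|\leq s$. By the branching rule it suffices to show that $zS^\lambda=0$ whenever $\lambda\in H(a,b)$ and $\lambda\not\supset\mu$.

Each box of $\mu$ lies in the first $a$ rows or the first $b$ columns. So for such $\lambda$ either $a>0$ and $\lambda_a<s$, or $b>0$ and $\lambda_b'<s$. By (ii), $S^\lambda$ occurs in a weight space of $V^{\otimes N}$ in which some basis vector $v$ appears fewer than $s$ times.

Consider a basis tensor of this weight. If $v$ is even, it is absent from one of the $s$ blocks of places on which $e_{a-1,b}$ acts. That block is a tensor over a superspace of dimension $(a-1|b)$, so it is killed by $e_{a-1,b}$. If $v$ is odd we use $e_{a,b-1}$ in the same way. Thus $z$ kills the weight space.
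\end{proof}

\subsection{Reduction modulo $p$}\label{reduction}
Parts 1 and 2 of Proposition \ref{split}, and Lemma \ref{lower}, say that finitely many elements of certain rational group algebras lie in ideals with given generators. Fix an expression for each of them in terms of those generators. Only finitely many rational numbers occur in these expressions and in the elements $\epsilon,\pi,u,e,e_{a-1,b},e_{a,b-1}$.

Choose $p_1\geq l^2+1$ larger than all their denominators. For the rest of this section $\Lambda=F$ is a field of characteristic $0$ or greater than $p_1$. All these elements and relations then make sense and hold over $F$.

\subsection{Grassmann envelopes}
The Grassmann envelope of a superalgebra $B$ is the subalgebra
$$E(B)=E_{\bar0}\otimes B_{\bar0}\oplus E_{\bar1}\otimes B_{\bar1}$$
of the ordinary tensor product $E\otimes B$. We use the following operation of Kemer \cite{K91}. If $f(y,z)$ is multilinear in $z_1,\ldots,z_t$, let $f^*$ be obtained by multiplying each monomial by the sign of the order in which the $z_j$ appear. Then $f^{**}=f$, and in the tensor product of $E$ with any algebra
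\begin{equation}\label{star}
f(1\otimes y_i,\ \theta_j\otimes z_j)=\theta_1\cdots\theta_t\otimes f^*(y_i,z_j).
\end{equation}

\begin{lemma}\label{envelope}
If $E(B)$ satisfies $\cM_l$, then $B$ satisfies $\cE_l$.
\end{lemma}
\begin{proof}
Let $t=l^2+1$ and $z\in B_{\bar1}$. Evaluate $c_t$ in $E(B)$ with alternating arguments $\theta_j\otimes z$. For the other arguments take homogeneous elements $y_i\in B$, tensored with $1$ or with a new Grassmann generator according to their parity. All $t!$ terms are equal, and $t!\neq0$ in $F$. So $y_0zy_1\cdots zy_t=0$. Thus a product vanishes if the same odd element occurs in it more than $l^2$ times.

Let $f\in\cE_l$, and let $f_1(y,z)$ be the component of $f(y_1+z_1,y_2+z_2,\ldots)$ of degree $d_i$ in each $z_i$. We must show that $f_1$ vanishes for $y_i\in B_{\bar0}$ and $z_i\in B_{\bar1}$. By the first paragraph we may assume that all $d_i\leq l^2$. Let $f_2$ be the full linearization of $f_1$ in the $z_i$ only, with new variables $z_{ij}$, $1\leq j\leq d_i$.

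Take matrices $Y_i,Z_{ij}\in M_l(C)$ with $C$ commutative. Evaluate $f$ at the elements $1\otimes Y_i+\sum_j\theta_{ij}\otimes Z_{ij}$ of $M_l(E\otimes C)$. The result is $0$, and by \eqref{star} its coefficient of $\prod\theta_{ij}$ is $f_2^*(Y,Z)$. Hence $f_2^*\in\cM_l$.

So $f_2^*$ vanishes on $E(B)$. By \eqref{star} again, $f_2$ vanishes for $y_i\in B_{\bar0}$ and $z_{ij}\in B_{\bar1}$. Setting $z_{ij}=z_i$ gives $\bigl(\prod d_i!\bigr)f_1(y,z)=0$, and $\prod d_i!\neq0$ in $F$.
\end{proof}

\begin{proposition}\label{key}
For every $F$--algebra $R$ we have $\cE_l(R)\,I(u)\subset I(e)$.
\end{proposition}
\begin{proof}
Let $\mathcal A=\epsilon\bigl(W_{k+r}(R)/(e)\bigr)\epsilon$, and write $1$ for its unit $\epsilon$. Let $B$ be obtained from $R$ by freely adjoining an idempotent $\varpi$. Conjugation by the involution $g=1-2\varpi$ makes $B$ a superalgebra. Even elements commute with $\varpi$, while $x\varpi=(1-\varpi)x$ for $x$ odd.

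For $0\leq i\leq2l$ we have a homomorphism $B\to\mathcal A$, $x\mapsto x^{(i)}$, which puts $R$ in place $i$ and sends $\varpi$ to $\pi_i$. The images for distinct places commute. Indeed the $\pi_i$ commute with each other, and $\pi_j$ does not involve the place $i$ when $j\neq i$. Moreover $\sigma x^{(i)}\sigma^{-1}=x^{(\sigma(i))}$ for $\sigma\in S_r$.

We now change the signs. For homogeneous $x\in B$ put
$$x^{[i]}=\begin{cases}x^{(i)}&\text{if $x$ is even},\\ g^{(0)}\cdots g^{(i-1)}x^{(i)}&\text{if $x$ is odd}.\end{cases}$$
Each map $x\mapsto x^{[i]}$ extends to a homomorphism $B\to\mathcal A$, and $x^{[0]}=x^{(0)}$. For $i\neq j$, the elements $x^{[i]}$ and $y^{[j]}$ anticommute if $x$ and $y$ are both odd, and commute otherwise.

We claim that $\sigma'x^{[i]}\sigma'^{-1}=x^{[\sigma(i)]}$. The element $s_i'$ commutes with $x^{[j]}$ for $j\neq i,i+1$, and $s_i'^2=1$. So it suffices to prove $s_i'x^{[i]}s_i'=x^{[i+1]}$. This is clear for $x$ even. Put $\kappa=1-2\pi_i\pi_{i+1}$, so that $s_i'=s_i\kappa=\kappa s_i$. For $x$ odd,
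$$\kappa\,x^{(i)}\kappa=(1-2\pi_i\pi_{i+1})\bigl(1-2(1-\pi_i)\pi_{i+1}\bigr)x^{(i)}=g^{(i+1)}x^{(i)} .$$
Conjugation by $s_i$ turns this into $g^{(i)}x^{(i+1)}$, and the claim follows.

We thus obtain a homomorphism
$$W_r(E(B))\longrightarrow E\otimes\mathcal A,\qquad(\theta\otimes x)^{(i)}\mapsto\theta\otimes x^{[i]},\qquad\sigma\mapsto1\otimes\sigma' .$$
By part 2 of Proposition \ref{split} it kills all antisymmetrizers on more than $l$ places. So it kills the ideal $\mathcal J$ of Proposition \ref{norm}.

Let $\mathcal N=\{x\in B\mid x^{(0)}u=0\text{ in }\mathcal A\}$. Since $u=A_P'A_Q'$ commutes with all the $x^{(0)}$, this is an ideal. It is graded because the grading is inner. By Proposition \ref{norm}, applied to $E(B)$, we have $\cM_l(E(B))\subset E\otimes\mathcal N$. Hence $E(B/\mathcal N)$ satisfies $\cM_l$, and by Lemma \ref{envelope} the algebra $B/\mathcal N$ satisfies $\cE_l$.

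In particular, for $c\in\cE_l(R)$ the element $c^{(0)}u$ lies in the ideal of $W_{k+r}(R)$ generated by $e$. Part 3 of Lemma \ref{formal} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hook}]
Lemma \ref{lower} and Lemma \ref{formal} give
$$I(e_{a-1,b})^s\,I(e_{a,b-1})^s\subset I(u)+I(e_{a,b}).$$
By Proposition \ref{key},
$$\cE_{a+b}(R)\,I(e_{a-1,b})^s\,I(e_{a,b-1})^s\subset I(e_{a,b}).$$
Since $I(e_{0,0})=R$, we set $h(0,0)=p(0,0)=0$ and argue by induction on $a+b$. The ideals $\cE_n$ decrease, so we can take
$$h(a,b)=1+s\bigl(h(a-1,b)+h(a,b-1)\bigr),$$
$$p(a,b)=\max\bigl(p_1,\,p(a-1,b),\,p(a,b-1)\bigr).$$
Here $s$ and $p_1$ are the integers attached above to $(a,b)$, and terms with a negative index are omitted.
\end{proof}

\section{PI algebras and rings}
\subsection{From an identity to a square}
Part 1 of the next lemma is the hook theorem of Amitsur and Regev \cite{AR}. Part 2 is a quantitative form of Kemer's theorem on Capelli identities \cite{K95}. We prove both by the counting argument of \cite{AR}, since we need bounds which do not depend on the identity or on the field.

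\begin{lemma}\label{square}
Let $R$ be an algebra over a field $F$ with a nonzero identity of degree $d$. Let $t\geq6d^6$ and $N=t^2$.
\begin{enumerate}
\item If $F$ has characteristic $0$ or greater than $N$, then $I(e_{t-1,t-1})=0$.
\item If $F$ has characteristic $p$ and $t+1$ is a power of $p$, then $R$ satisfies $c_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $\sigma\in S_N$ with the monomial $y_0x_{\sigma(1)}y_1\cdots x_{\sigma(N)}y_N$. The elements of $FS_N$ which are identities of $R$ form a left ideal $L$. By the theorem of Regev and Latyshev \cite[\S4.2]{GZ}, the multilinear identities of degree $j$ have codimension at most $(d-1)^{2j}$. So $\dim FS_N/L\leq d^{6N}$.

Let $\lambda$ be the $t\times t$ square. Its hook lengths are less than $2t$, and $N!\geq(N/3)^N$. Hence
\begin{equation}\label{big}
\dim S^\lambda>(t/6)^N\geq\dim FS_N/L .
\end{equation}

1)\quad Here $FS_N$ is semisimple, and by \eqref{big} the simple module $S^\lambda$ does not occur in $FS_N/L$. So $L$ contains the whole simple component indexed by $\lambda$. This component is stable under $\sigma\mapsto\sigma^{-1}$, and the assertion follows.

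2)\quad By \cite[Theorem 24.4]{J}, $S^\lambda$ has a trivial submodule if, for every $i$, the integer $\lambda_i+1$ is divisible by the least power of $p$ greater than $\lambda_{i+1}$. Our square satisfies this condition. Since $\lambda=\lambda'$, the sign module is also a composition factor of $S^\lambda$. By Brauer reciprocity its projective cover $Y$ has dimension at least $\dim S^\lambda$.

Realize $Y$ as a direct summand of $FS_N$. By \eqref{big} we have $Y\cap L\neq0$. The socle of $Y$ is simple and isomorphic to the sign module, so it is the line $FA_N$. Therefore $A_N\in L$.
\end{proof}

\subsection{The main theorems}
Suppose $F$ has characteristic $p$, and let $t+1$ be the least power of $p$ greater than $6d^6$. Then $6d^6\leq t<6pd^6$. Lemma \ref{square} and Theorem \ref{capelli} show that an $F$--algebra $R$ with an identity of degree $d$ satisfies
\begin{equation}\label{small}
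\cM_j(R)=0\qquad\text{for }j\geq(6pd^6)^8 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Let $a=6d^6-1$, and let $p_0$ be the larger of $p(a,a)$ and $(a+1)^2$. Put
$$n=\max\bigl(2a\,h(a,a),\ (6p_0d^6)^8\bigr).$$
Suppose $F$ has characteristic $0$ or greater than $p_0$. Then $I(e_{a,a})=0$ by Lemma \ref{square}, so $\cE_{2a}(R)^{h(a,a)}=0$ by Theorem \ref{hook}. Lemma \ref{lewin} gives $\cE_n(R)=0$.

If $F$ has characteristic $p$ with $0<p\leq p_0$, then $\cE_n(R)\subset\cM_n(R)=0$ by \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $C$ be a supercommutative $F$--algebra. For $x=x_{\bar0}+x_{\bar1}$ put $N(x)=x_{\bar0}^{\,p}$. This is a polynomial law of degree $p$ over $C_{\bar0}$. After any base change we have
$$(xy)_{\bar0}=x_{\bar0}y_{\bar0}+x_{\bar1}y_{\bar1},\qquad(x_{\bar1}y_{\bar1})^2=0,$$
so $N$ is multiplicative. The characteristic polynomial of $x$ is $(t-x_{\bar0})^p$, and its value at $x$ is $x_{\bar1}^{\,p}=0$. Thus $C$ is a $p$--Cayley--Hamilton algebra.

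By Theorem \ref{DZ}, $C$ is a subquotient of $M_p(C')$ with $C'$ commutative. So $M_n(C)$ is a subquotient of $M_{pn}(C')$, and the first assertion follows from Theorem \ref{A}. The second is \eqref{small}.

For the third we may assume $p$ odd. The algebra $E$ satisfies identities of every degree $d\geq3$, while
$$St_{p-1}(\theta_1,\ldots,\theta_{p-1})=(p-1)!\,\theta_1\cdots\theta_{p-1}\neq0 .$$
If $\cM_j(E)=0$, then $E$ satisfies $St_{2j}$, and so $2j\geq p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We take $\Lambda=\mathbb Z$. Condition 1 implies 2, since the Grassmann algebra over $\Q$ satisfies no standard identity. Condition 3 implies 4, with $n=m^4$, by Theorem \ref{capelli}. Clearly 4 implies 5, and 5 implies 1 by Theorem \ref{DZ}.

Assume 2, and let $f$ be a multilinear identity of $R$ which fails in the Grassmann algebra over $\Q$. By a theorem of Kemer, a variety in characteristic $0$ which does not contain the Grassmann algebra satisfies a Capelli identity; see \cite[\S7.1]{GZ}. So some $c_j$ is a consequence of $f$ over $\Q$. Clearing denominators, we get $q\,I(A_j)=0$ for some integer $q\geq1$.

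Write $q=q_1\cdots q_t$ as a product of primes. Each $R/q_iR$ satisfies a nonzero identity over $\mathbb F_{q_i}$. By Lemma \ref{square} we have $I(A_{j_i})\subset q_iR$ for some $j_i$. The Laplace expansion of the Capelli polynomial gives
$$I(A_{j+j_1+\cdots+j_t})\subset I(A_j)I(A_{j_1})\cdots I(A_{j_t})\subset q\,I(A_j)=0,$$
which is 3.
\end{proof}

\begin{remark}
Condition 2 holds for every ring of nonzero characteristic $q$ with a monic multilinear identity, since the identity $qx=0$ fails in the Grassmann algebra over $\Q$. All such rings are therefore subquotients of matrices over a commutative ring.
\end{remark}

\begin{remark}[Problem]
We have not proved that every PI ring is a subquotient of matrices over a supercommutative ring. The element $\pi$ of Proposition \ref{split} has denominators, so the argument does not control torsion of unbounded order at small primes. It would also be interesting to know the true growth of $n(d)$.
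\end{remark}

\end{document}
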